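\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\D{\mathcal{D}}
\newcommand\CR{\operatorname{cr}}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Two vertices of high degree make the crossing number\\ of near-planar graphs hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{near-planar} graph is a planar graph together with one additional edge. Cabello and Mohar proved that computing the crossing number of such graphs is NP-hard, and Hlin\v{e}n\'y showed that three vertices of degree greater than $3$ suffice for this. We show that two such vertices suffice. The reduction is from permutation pattern matching, and it uses a long path that is cheap to draw only when it is folded over itself. We also show that large degrees cannot be avoided altogether, unless P${}={}$NP: for every fixed $\Delta$, the crossing number of a near-planar graph of maximum degree $\Delta$ can be computed in polynomial time. This settles a problem left open by Cabello and Mohar.
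\end{abstract}

\section{Introduction}

In a \DEF{drawing} of a graph, the vertices are distinct points of the plane and each edge is a simple polygonal arc that joins its ends and avoids the other vertices. We assume that the interiors of edges meet only in finitely many transversal \DEF{crossings}, each involving two edges. The \DEF{crossing number} $\CR(G)$ is the least number of crossings in a drawing of $G$. An \DEF{embedding} is a drawing without crossings. The \DEF{rotation} at a vertex is the cyclic order of the edges around it. A graph is \DEF{near-planar} if it has the form $G+xy$, where $G$ is planar and $xy$ is a single new edge.

Cabello and Mohar~\cite{CM13} proved that it is NP-hard to compute $\CR(G+xy)$. Their instances have many vertices of large degree. We show that the problem is NP-hard even when \emph{all but two} vertices of $G+xy$ have degree at most $3$ (Theorem~\ref{thm:hard}). The best previous result, due to Hlin\v{e}n\'y~\cite{Hli25}, needs three exceptional vertices, and he leaves the cases of one and two vertices open. Our proof does not depend on the earlier reductions.

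The degrees of the two exceptional vertices cannot both be bounded, unless P${}={}$NP. Indeed, we show that $\CR(G+xy)$ can be computed exactly in polynomial time whenever $G$ has bounded degree (Theorem~\ref{thm:poly}). This problem is left open in~\cite{CM13}, already for maximum degree~$4$. The exponent of our running time depends on the degree bound. We do not settle the case of exactly one vertex of unbounded degree.

\paragraph*{Related work.}
The crossing number is NP-hard for general graphs~\cite{GJ} and for cubic graphs~\cite{Hli06,PSS}. For near-planar graphs, Hlin\v{e}n\'y and Salazar~\cite{HS15} reduced the number of vertices of degree greater than $3$ in the hard instances to $16$, and Hlin\v{e}n\'y~\cite{Hli25} reduced it to $3$. These reductions force two planar graphs to lie on the same side of an uncrossable cycle. The exceptional vertices are hinges about which one of the graphs can be turned to the other side, and a graph attached only at two hinges behaves like a single weighted edge. We therefore force the overlap in a different way.

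We take from~\cite{CM13} the idea of overlaying a red and a blue grid with slightly perturbed weights. The simulation of two-layer drawings by two vertices of high degree goes back to Garey and Johnson~\cite{GJ}. Our folded path is a weighted version of the familiar two-layer drawing of an even cycle; see~\cite{HSch}. The replacement of vertices by cubic grids comes from~\cite{Hli06,PSS} and is used as in~\cite{Hli25}.

On the algorithmic side, suppose that $G$ has maximum degree $3$. Then it is optimal to insert $xy$ into a suitable embedding of $G$~\cite{Ri,CM11}, and this can be done in linear time~\cite{GMW}. For maximum degree $\Delta$, insertion gives a $\lfloor\Delta/2\rfloor$-approximation~\cite{CM11}, which improved the factor $\Delta$ of~\cite{HS06}. Like~\cite{CM11}, our exact algorithm is based on nested cycles separating $x$ from $y$. It also uses the theorem of Bokal, Chimani and Lea\~nos~\cite{BCL} on small edge cuts, and rerouting arguments of the kind used for zip products there. Lemma~\ref{le:rigid} is a variant of the principle of Chuzhoy, Makarychev and Sidiropoulos~\cite{CMS} that a drawing of a well-connected planar graph with few crossings is close to its embedding.

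\paragraph*{Weighted edges.}
We allow each edge $f$ to have a positive integer weight $\omega(f)$. A crossing of $f$ and $g$ \DEF{costs} $\omega(f)\omega(g)$, and $\CR(\D)$ is the total cost of a drawing $\D$. Replacing $f$ by $\omega(f)$ parallel edges does not change the crossing number, because all copies can be drawn along the cheapest one. The degree of a vertex is the total weight of its edges. The added edge $xy$ always has weight $1$. For a vertex set $S$, we write $\delta(S)$ for the set of edges with exactly one end in $S$.

\paragraph*{Strip graphs.}
A \DEF{strip graph} is a weighted graph with a \DEF{root} vertex and two disjoint sets of further vertices, called \DEF{top} and \DEF{bottom} vertices. A \DEF{strip drawing} is a drawing in a rectangle with the root on the left side, the top vertices on the top side, the bottom vertices on the bottom side, and everything else in the interior. Unlike in the anchored drawings of~\cite{CM13}, the order of the vertices along each side is free.

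\section{Two vertices of high degree}

In Section~\ref{sec:strip} we prove that it is NP-hard to minimize the cost of a strip drawing, for strip graphs of a particular form. In Section~\ref{sec:near} we turn these strip graphs into near-planar graphs.

\subsection{Crossing number of strip graphs}
\label{sec:strip}

We reduce from the following problem, which Bose, Buss and Lubiw~\cite{BBL} proved to be NP-complete.
\begin{quote}
{\sc Permutation Pattern}.\\
\emph{Input:} Permutations $\pi$ of $\{1,\dots,n\}$ and $\tau$ of $\{1,\dots,p\}$, where $2\le p\le n$.\\
\emph{Output:} Does $\tau$ \DEF{occur} in $\pi$? That is, is there an increasing map $\sigma\colon\{1,\dots,p\}\to\{1,\dots,n\}$ such that $\pi(\sigma(a))<\pi(\sigma(a'))$ whenever $\tau(a)<\tau(a')$?
\end{quote}
Given an instance, let $w=10n^2$, $m=w^6$ and $A=p(4n-1)+(p-1)4n<w$. Put
\[
k_0=Aw^3-(4n-2)-p,\qquad k_1=8nw^5+4nw^4+k_0,\qquad k=m^2+m+k_1 .
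\]
We will use the bounds
\begin{equation}\label{eq:bounds}
k_1-8nw^5<(4n+1)w^4<w^5-1,\qquad k_1<m/2<(w^3-1)^2 .
\end{equation}

\begin{theorem}\label{thm:strip}
The strip graph $H=H(\pi,\tau)$ constructed below has a strip drawing of cost at most $k$ if and only if $\tau$ occurs in $\pi$.
\end{theorem}

\paragraph{Overview.}
A red grid $R$ carries the permutation matrix of $\pi$ as a set of slightly heavier edges. A blue grid $B$ carries the matrix of $\tau$ as a set of slightly lighter edges. When the grids are laid over each other, every light blue edge can be made to cross a heavy red edge exactly when $\tau$ occurs in $\pi$.

The grids are the two ends of a long path that zigzags between the top and the bottom of the rectangle. Stretching out this path gives a planar drawing. One extra edge $e$ joins the two grids. In the stretched drawing $e$ crosses every edge of the path. If the path is instead folded in half, each crossing takes care of two of its edges. The saving is larger than the whole cost of overlaying the grids, and a heavy frame around $B$ keeps the four corners of $R$ in place.

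\paragraph{Formal proof.}
The red graph $R$ is constructed as follows.
\begin{itemize}
\item[(i)] Take the grid with vertices $r_{i,j}$, where $0\le i\le n$ is the \DEF{column} and $1\le j\le n$ is the \DEF{row}. For $1\le i\le n$, the $n$ edges $r_{i-1,j}r_{i,j}$ form \DEF{gap} $i$.
\item[(ii)] Give weight $n+1$ to the edges of the boundary cycle and weight $2$ to the other edges. Then, for each $i$, \DEF{mark} the edge in gap $i$ and row $\pi(i)$, and add $1$ to its weight.
\item[(iii)] Add four \DEF{terminals} $t_{SW},t_{SE},t_{NW},t_{NE}$. Join them to $r_{0,1},r_{n,1},r_{0,n},r_{n,n}$, respectively, by \DEF{legs} of weight $2n$.
\end{itemize}
Each gap has total weight $4n-1$, and the edges between two consecutive rows have total weight $4n$.

The blue graph $B$ is constructed as follows.
\begin{itemize}
\item[(i)] Take vertices $b_N,b_E,b_S,b_W$, and vertices $b_{a,c}$ for $1\le a\le p$ and $1\le c\le p-1$.
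\item[(ii)] Add the paths $P_a=b_S\,b_{a,1}\dots b_{a,p-1}\,b_N$ and $Q_c=b_W\,b_{1,c}\dots b_{p,c}\,b_E$, with edges of weight $w^3$. Then, for each $a$, mark the $\tau(a)$-th edge of $P_a$ and subtract $1$ from its weight.
\item[(iii)] Add the cycle $b_Wb_Nb_Eb_S$, called the \DEF{frame}. The edges $b_Nb_E$ and $b_Sb_W$ have weight $w^5$, and the edges $b_Wb_N$ and $b_Eb_S$ have weight $w^5+w^4$.
\end{itemize}

The strip graph $H$ is obtained from the disjoint union of $R$ and $B$ as follows.
\begin{itemize}
\item[(i)] Add a path $z_0z_1\dots z_{4m+1}$ from $z_0=b_E$ to $z_{4m+1}=t_{SE}$, called the \DEF{zigzag}. Its first $m$ edges are \DEF{heavy} and have weight $m$. Its other $3m+1$ edges are \DEF{light} and have weight $1$.
\item[(ii)] Add the edge $e=b_Wt_{NW}$, of weight $1$.
\item[(iii)] The root is $b_W$. The top vertices are $b_N,t_{NW},t_{NE}$ and the $z_i$ with $i$ even. The bottom vertices are $b_S,t_{SW}$ and the $z_i$ with $i$ odd.
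\end{itemize}

We begin with the easy direction. For every increasing map $\sigma\colon\{1,\dots,p\}\to\{1,\dots,n\}$ we describe a strip drawing $\D_\sigma$. Let
\[
\lambda(j)=\max\bigl\{1,\ |\{a:\pi(\sigma(a))\le j\}|\bigr\}.
\]
This is a non-decreasing map of $\{1,\dots,n\}$ onto $\{1,\dots,p\}$.

For $0\le i\le 2m$, place $z_i$ and $z_{4m+1-i}$ at abscissa $i$; one of them is a top vertex and the other is a bottom vertex. Draw the zigzag with straight segments. The rest of $H$ is drawn in the part of the rectangle with abscissa at most $0$, around which we place, clockwise,
\begin{equation}\label{eq:order}
b_W,\ t_{NW},\ b_N,\ t_{NE},\ b_E,\ t_{SE},\ b_S,\ t_{SW}.
\end{equation}
Draw $R$ as a rectangular grid with its legs pointing outwards. Draw $P_a$ vertically through gap $\sigma(a)$. Draw $Q_c$ horizontally between the last row with $\lambda(j)=c$ and the next row. Each frame edge crosses one leg, and $e$ runs along the boundary without crossings. Both $R$ and $B$ are embedded, and the rotations in $\D_\sigma$ do not depend on $\sigma$.

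In any strip drawing in which $B$ is embedded and the order~\eqref{eq:order} holds, the paths $Q_c$ divide the rectangle into $p$ \DEF{lanes}. We number them from south to north, so that the $c$-th edge of each $P_a$ lies in lane $c$.

\begin{lemma}\label{le:count}
Consider such a drawing, and let $\sigma,\lambda$ be arbitrary maps. Suppose that each $P_a$ crosses $R$ exactly once in each edge of gap $\sigma(a)$ and nowhere else, that the crossings of each $Q_c$ with $R$ have total red weight $4n$, and that each row $j$ lies in lane $\lambda(j)$. Then the crossings of $R$ with the paths $P_a$ and $Q_c$ cost
\[
k_0+p-|\{a:\lambda(\pi(\sigma(a)))=\tau(a)\}| .
\]
\end{lemma}
\begin{proof}
The cost is $Aw^3$ minus the red weight that crosses marked blue edges. Row $j$ crosses the $\lambda(j)$-th edge of every $P_a$, and exactly one of these $p$ edges is marked. If we ignore the red marks, the rows thus contribute $2(n+1)+2(n-2)=4n-2$. The only marked red edge that crosses $P_a$ lies in row $\pi(\sigma(a))$. It contributes one more unit precisely when this row is in lane $\tau(a)$.
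\end{proof}

\begin{lemma}\label{le:easy}
If $\sigma$ is an occurrence of $\tau$ in $\pi$, then $\CR(\D_\sigma)=k$.
\end{lemma}
\begin{proof}
Each of the first $2m$ edges of the zigzag crosses exactly one of the last $2m$ edges, at total cost $m^2+m$. The crossings on the frame cost $8nw^5+4nw^4$. Since $\sigma$ is an occurrence, $\lambda(\pi(\sigma(a)))=\tau(a)$ for all $a$. By Lemma~\ref{le:count}, the remaining crossings cost $k_0$.
\end{proof}

For the converse we need to know the minimum cuts of $R$.

\begin{lemma}\label{le:cuts}
Let $S\subseteq V(R)$, and take $\delta(S)$ in $R$.
\begin{itemize}
\item[\textup{(a)}] If the terminals in $S$ are exactly $t_{NW},t_{NE}$, then $\omega(\delta(S))\ge 4n$. In case of equality, the grid vertices in $S$ are those of rows $j+1,\dots,n$, for some $0\le j\le n$.
\item[\textup{(b)}] If the terminals in $S$ are exactly $t_{NW},t_{SW}$, then $\omega(\delta(S))\ge 4n-1$. In case of equality, $\delta(S)$ is a gap.
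\item[\textup{(c)}] If $S$ contains exactly one terminal, then $\omega(\delta(S))\ge 2n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be as in (a) or (b), with $\omega(\delta(S))\le 4n$. If $\delta(S)$ avoids the boundary cycle, then it contains two legs, hence nothing else, and the claims hold. Otherwise it contains at least two boundary edges, of total weight at least $2n+2$. It therefore contains no leg and exactly two boundary edges.

In case (a), these two edges lie in columns $0$ and $n$. So row $n$ is contained in $S$ and row $1$ is disjoint from $S$. Thus $\delta(S)$ contains an edge of every column. These edges already have weight $4n$, so there are no others, and (a) follows. In case (b), $\delta(S)$ likewise contains an edge of every row, of total weight at least $4n-2$. If it also contains an edge of a column, its weight is at least $4n$. If not, it is a union of gaps. This proves (b).

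For (c), add a second terminal to $S$ so that the new set or its complement is as in (a). The weight of the cut changes by at most $2n$.
\end{proof}

For the rest of this subsection, let $\D$ be a strip drawing of $H$ with $\CR(\D)\le k$. Each edge of the zigzag joins the top side to the bottom side. It thus divides the rectangle into a \DEF{left} part, which contains $b_W$, and a \DEF{right} part.

\begin{lemma}\label{le:zigzag}
In $\D$, at most one edge of the zigzag is uncrossed, and every heavy edge is crossed.
\end{lemma}
\begin{proof}
Let $Z$ be a cycle formed by the zigzag, a path in $R$ from $t_{SE}$ to $t_{NW}$, the edge $e$, and the path $b_Wb_Nb_E$. If a zigzag edge $f$ is uncrossed, then the rest of $Z$ lies to its left. So the ends of $f$ are the rightmost top vertex and the rightmost bottom vertex of $Z$. This holds for at most one edge.

Suppose that a heavy edge $z_{i-1}z_i$ is uncrossed. The other $m-1$ heavy edges are then crossed. No two of them cross each other, since this would give $\CR(\D)\ge m^2+(m-3)m>k$. Hence there are $m-1$ distinct crossings of cost at least $m$ each. The vertex $z_{i-1}$ is not on any light edge, so it lies to the right of all of them. Thus each of the $3m+1$ light edges crosses the path $b_Wb_Nz_0\dots z_{i-1}$, whose edges have weight at least $2$. At least $2m+2$ of these crossings have not been counted yet. Therefore $\CR(\D)\ge (m-1)m+2(2m+2)>k$, a contradiction.
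\end{proof}

\begin{lemma}\label{le:frame}
In $\D$, the graph $B$ is embedded, the cyclic order~\eqref{eq:order} holds, and the crossings of $R$ with the paths $P_a$ and $Q_c$ cost at most $k_0$.
\end{lemma}
\begin{proof}
For each crossed zigzag edge $f$, choose one of its crossings and charge $\omega(f)-\frac12$ to it. Since $\alpha\beta\ge(\alpha-\frac12)+(\beta-\frac12)$ for $\alpha,\beta\ge1$, no crossing is charged more than its cost. Call the difference its \emph{surplus}. By Lemma~\ref{le:zigzag}, the charges add up to at least $m(m-\frac12)+\frac32m=m^2+m$. So the total surplus is at most $k_1$. By~\eqref{eq:bounds}, no two edges of $B$ cross. Moreover, no heavy edge crosses an edge of $R\cup B$: these edges have weight at least $2$, so the surplus would exceed $m$.

Consequently $R$ lies entirely on one side of each heavy edge. Consecutive heavy edges have a common end, and $R$ has both top and bottom vertices, so this side is the same for all heavy edges. If it were the right side, then $e$ would cross all heavy edges, giving surplus at least $m/2>k_1$. Hence $R$ lies to the left of $z_0z_1$. So do $b_N$ and $b_S$, which are joined to $b_W$ by frame edges.

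The vertices $b_W,b_N,b_E,b_S$ therefore divide the boundary of the rectangle into four consecutive arcs, which we call $NW$, $NE$, $SE$ and $SW$. The terminals $t_{NW},t_{NE}$ lie on $NW\cup NE$, the other two terminals lie on $SW\cup SE$, and $z_1$ lies on $SE$. Each frame edge separates its arc from the other three.

By Lemma~\ref{le:cuts}(a), each of the paths $b_Wb_Nb_E$ and $b_Wb_Sb_E$ is crossed by red edges of total weight at least $4n$. This accounts for surplus $8nw^5$, and less than $(4n+1)w^4$ remains. By~\eqref{eq:bounds}, neither $e$ nor a light edge crosses the frame. Because of $e$, the terminal $t_{NW}$ lies on $NW$. Because of the path $z_1\dots z_{4m+1}$, the terminal $t_{SE}$ lies on $SE$.

By Lemma~\ref{le:cuts}, each of the two heavier frame edges $b_Wb_N$ and $b_Eb_S$ is now crossed by red weight at least $2n$, and by at least $4n$ if its arc contains two terminals. The latter would require additional surplus $6nw^4$, which is not available. So~\eqref{eq:order} holds. The crossings of $R$ with the frame cost at least $8nw^5+4nw^4$, which leaves surplus at most $k_0$.
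\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
One direction is Lemma~\ref{le:easy}. For the other, consider $\D$. By Lemma~\ref{le:frame}, each $P_a$ separates the western terminals from the eastern ones, and each $Q_c$ separates the northern terminals from the southern ones. By Lemma~\ref{le:cuts}, the crossings of $R$ with these paths have total red weight at least $A$. If this weight were larger, they would cost at least $(A+1)(w^3-1)>k_0$. So equality holds for every path. Thus $P_a$ crosses exactly the edges of one gap $\sigma(a)$, once each, and each row $j$ lies in a single lane $\lambda(j)$.

Since $B$ is embedded, $P_1,\dots,P_p$ appear in this order from west to east, and $Q_1,\dots,Q_{p-1}$ from south to north. Hence $\sigma$ is non-decreasing, and by Lemma~\ref{le:cuts}(a) so is $\lambda$. Lemmas~\ref{le:count} and~\ref{le:frame} give $\lambda(\pi(\sigma(a)))=\tau(a)$ for all $a$. It follows that $\sigma$ is injective, and that $\tau(a)<\tau(a')$ implies $\pi(\sigma(a))<\pi(\sigma(a'))$. So $\sigma$ is an occurrence of $\tau$.
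\end{proof}

\subsection{Crossing number of near-planar graphs}
\label{sec:near}

We now replace the top and the bottom of the rectangle by one vertex each, and all other vertices by cubic grids. The folded drawing can still be unfolded afterwards, because the fold is at an edge of weight $1$.

\begin{theorem}\label{thm:hard}
It is NP-complete to decide, given a simple planar graph $G$, two vertices $x,y$ and an integer $k$, whether $\CR(G+xy)\le k$, even if only two vertices of $G+xy$ have degree greater than $3$.
\end{theorem}
\begin{proof}
Membership in NP is well known~\cite{GJ}. Let $H$ and $k$ be as above. Obtain $H^+$ from $H$ by adding a vertex $u$ adjacent to all top vertices, a vertex $v$ adjacent to all bottom vertices, and the triangle $uvb_W$. All new edges have weight $k+1$.

Each $\D_\sigma$ extends to $H^+$ without new crossings: put $u$ above the rectangle, $v$ below it, and the triangle to its left. Conversely, in a drawing of $H^+$ of cost at most $k$ the new edges are uncrossed. The connected graph $H-b_W$ then lies on one side of the triangle. Cutting this side open along the edges from $u$ and $v$ to the top and bottom vertices gives a disk. Its boundary meets $b_W$, then all top vertices, and then all bottom vertices. So we obtain a strip drawing of $H$. By Theorem~\ref{thm:strip}, $\CR(H^+)\le k$ if and only if $\tau$ occurs in $\pi$.

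Take the extended drawing $\D_\sigma$ for any increasing $\sigma$, and replace each weighted edge by parallel edges drawn side by side. Replace each vertex other than $u,v$, say of degree $d$, by the following gadget. Take $2k+1$ concentric cycles $c^i_1\dots c^i_{2d}$, add the edges $c^i_{2j}c^{i+1}_{2j-1}$ for $1\le i\le 2k$ and $1\le j\le d$, and attach the $j$-th edge of the rotation to $c^1_{2j-1}$. Finally, subdivide the edges between $u$ and $v$. Call the result $G+xy$, where $xy$ is the edge $e$. It is a simple graph of polynomial size in which only $u$ and $v$ have degree greater than $3$. It does not depend on $\sigma$, because the rotations do not. By Lemma~\ref{le:easy}, $\CR(G+xy)\le k$ if $\tau$ occurs in $\pi$.

Conversely, consider a drawing of $G+xy$ with at most $k$ crossings. In each gadget, one of the $2k+1$ cycles is uncrossed. The edges attached to the gadget are linked to this cycle by the disjoint paths $c^1_{2j-1}c^1_{2j}c^2_{2j-1}\dots$. Keep these paths and a spanning path of the cycle, delete the rest of the gadget, and contract the uncrossed spanning path. This shows that $\CR(H^+)\le k$.

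It remains to see that $G$ is planar. In $\D_\sigma$, regard the edges from the top and bottom vertices to $u$ and $v$ as vertical rays. Delete $e$. Reflect $R$ and the path $z_{2m+1}\dots z_{4m+1}$, together with their gadgets and rays, in the vertical line of abscissa $2m$. Apart from the rays, the only edge between the reflected part and the rest is $z_{2m}z_{2m+1}$. It has weight $1$ and lies on the axis, so we obtain a drawing of the same graph $G$. Every crossing of $\D_\sigma$ was between the two parts, and these now lie on opposite sides of the axis. Hence the new drawing is an embedding.
\end{proof}

\section{Bounded degree}

In this section we prove the following counterpart of Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:poly}
For every fixed $\Delta$, there is a polynomial-time algorithm that computes $\CR(G+xy)$ for planar graphs $G$ of maximum degree at most $\Delta$.
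\end{theorem}

Inserting $e=xy$ into an embedding of $G$ costs one crossing for each cycle in a nested family separating $x$ from $y$. We show that, up to a small error term, a drawing can spend less on these cycles only close to small cuts. An exchange argument then shows that, in an optimal drawing, $G$ crosses itself only a bounded number of times between two consecutive such cuts. This allows dynamic programming.

Throughout, $G$ may be weighted, $\Delta\ge3$, and $O(1)$ denotes a bound that depends only on $\Delta$. A crossing is \DEF{internal} if it does not involve $e$. Its \DEF{ends} are the ends of its two edges.

\subsection{Basics}

A \DEF{$2$-cut} is a pair of vertices whose removal disconnects $G$. We call $(G,x,y)$ \DEF{reduced} if $G$ is simple and $2$-connected, $x$ and $y$ are not adjacent, and the following hold:
\begin{itemize}
\item[(R1)] For every $2$-cut $\{a,b\}$, the graph $G-\{a,b\}$ has exactly two components, one containing $x$ and the other containing $y$. The vertex set of the former is the \DEF{$x$-side} of the cut.
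\item[(R2)] $\omega(\delta(X))\ge3$ whenever $x\in X$, $y\notin X$ and $2\le|X|\le|V(G)|-2$.
\end{itemize}

\begin{lemma}\label{le:reduced}
It suffices to prove Theorem~\ref{thm:poly} for reduced instances.
\end{lemma}
\begin{proof}
We always merge parallel edges. If $x,y$ are adjacent or lie in different components, the answer is $0$. Otherwise we apply the first of the following rules that is applicable, and recurse.

Suppose that $G$ is not $2$-connected. Let $B_1,\dots,B_s$ be the blocks traversed by an $x$--$y$ path, which enters $B_i$ at $a_{i-1}$ and leaves it at $a_i$. The other blocks are planar blocks of $G+xy$ and can be ignored. We claim that $\CR(G+xy)=\sum_i\CR(B_i+a_{i-1}a_i)$. For the upper bound, glue optimal drawings at each cutvertex $a_i$ so that the two added edges are consecutive around it, and detach them from it. For the lower bound, take an optimal drawing of $G+xy$. In each $B_i$ choose at random one of two edge-disjoint $a_{i-1}$--$a_i$ paths, or take $B_i$ itself if it is a single edge. For each $B_i$ that is not a single edge, draw $a_{i-1}a_i$ along $e$ and the paths chosen in the other blocks. A crossing between two such blocks is used by each of them with probability at most $\frac12$, and any other crossing is used by at most one. The claim follows by taking expectations.

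Suppose that a component $K$ of $G-\{a,b\}$, for some $2$-cut $\{a,b\}$, contains neither $x$ nor $y$. Let $K'$ consist of $K$ and its edges to $a$ and $b$, and let $\mu$ be the minimum weight of an $a$--$b$ cut in $K'$. Replace $K'$ by an edge $ab$ of weight $\mu$. This standard step (see~\cite{CG}) preserves the crossing number. Indeed, $ab$ can be drawn along the cheapest of $\mu$ edge-disjoint $a$--$b$ paths in the unweighted version of $K'$. Conversely, $K'+ab$ is planar, so $K'$ can be drawn along $ab$ with all crossings on a minimum cut.

Finally, suppose that $X$ violates (R2). Then $\delta(X)\cup\{e\}$ is a minimal edge cut of $G+e$ consisting of three edges of weight $1$. Bokal, Chimani and Lea\~nos~\cite{BCL} proved that if a graph has a minimal edge cut of size at most $3$, then its crossing number is the sum of the crossing numbers of the two graphs obtained by contracting one side of the cut. This gives two smaller near-planar instances.

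All rules keep the degrees at most $\Delta$. Each rule either decreases the sum of $|V(G)|-2$ over the unsolved instances, or preserves this sum and splits an instance into two with at least three vertices each. So there are linearly many steps.
\end{proof}

From now on, $(G,x,y)$ is reduced and $V=V(G)$. We fix an embedding of $G$, and \emph{face} always refers to this embedding unless we say otherwise. We also fix an optimal drawing $\D$ of $G+e$; as usual, no two edges cross twice in it. A \DEF{bridge} of a cycle $C$ in $G$ is a chord of $C$, or a component of $G-V(C)$ together with its edges to $C$. A face is \DEF{plain} if its boundary has at most one bridge. For $f\in E(G)$, let $c(f)=\omega(f)/2$ if $f$ is incident with $x$ or $y$, and $c(f)=\omega(f)/3$ otherwise. Let $c(e)=1$.

\begin{lemma}\label{le:facts}
\begin{itemize}
\item[\textup{(a)}] There is a random $x$--$y$ path in $G$ that contains each edge $f$ with probability at most $c(f)$.
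\item[\textup{(b)}] Two distinct faces have at most five common vertices.
\item[\textup{(c)}] The boundary of a face that is not plain contains a $2$-cut.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By $2$-connectivity and (R2), every $x$--$y$ cut has capacity at least $1$ with respect to $c$. Decompose an acyclic unit flow into paths.

(b) Let $s_1,\dots,s_6$ be common vertices, in cyclic order. A closed curve through the two faces shows that any two of $s_1,s_3,s_5$ form a $2$-cut. But by (R1), every $2$-cut has one vertex in the interior of each of two fixed internally disjoint $x$--$y$ paths. This is a contradiction.

(c) Let $B,B'$ be two bridges of the boundary $C$. They are embedded on the same side of $C$, so $B'$ lies between $B$ and a subpath of $C$ that joins two consecutive attachments $a,b$ of $B$. Then $\{a,b\}$ separates $B'$ and this subpath from $B$ and the rest of $C$. Both parts contain a further vertex, since $G$ is simple.
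\end{proof}

A face is \DEF{good} if it is plain and its boundary has no internal crossing in $\D$, and \DEF{bad} otherwise. A vertex is \DEF{singular} if it is $x$ or $y$ or lies on at least two bad faces.

\begin{lemma}\label{le:rigid}
At a non-singular vertex, no incident edge has an internal crossing, and the rotation in $\D$ either equals the rotation in the embedding or is its reverse. The same alternative holds at adjacent non-singular vertices.
\end{lemma}
\begin{proof}
The boundary $C$ of a good face is a simple closed curve in $\D$, with the rest of $G$ on one side. So at every vertex of $C$, the two edges of $C$ are consecutive in the drawing of $G$. They follow each other in the same direction as in the embedding at all vertices of $C$, or in the opposite direction at all of them. A non-singular vertex has at least three neighbours by (R1), and all its angles except possibly one belong to good faces. This determines its rotation up to reversal. Each incident edge lies on a good face, which gives the other two claims.
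\end{proof}

A curve is \DEF{short} if it crosses the drawing of $G$ in $\D$ only $O(1)$ times; crossings with $e$ are not counted. We will use that the regions of a closed curve can be coloured with two colours so that the colour changes whenever the curve is crossed.

\begin{lemma}\label{le:walk}
Let $C$ be the boundary of a face, with $O(1)$ internal crossings. Let $A$ be a subpath of $C$ such that at most one bridge of $C$ is attached to inner vertices of $A$. Then any two points of $A$ in $\D$ can be joined by a short curve.
\end{lemma}
\begin{proof}
Remove from the bridge its attachments and its crossing points with $C$. It falls into $O(1)$ connected pieces, and each piece has a single colour with respect to the drawing of $C$. List the ends of its edges at the inner vertices of $A$, in the order given by the embedding, and label each by its piece. In the embedding the pieces are disjoint and lie on the same side of $C$. So the list has no subsequence $\alpha\beta\alpha\beta$ with $\alpha\ne\beta$, and it therefore consists of $O(1)$ runs of equal labels. Now follow $A$ closely in $\D$, on the side whose colour differs from that of the current run. We have to cross edges or change sides only at crossings on $C$ and at vertices where a run ends.
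\end{proof}

\subsection{Structure of optimal drawings}

Give each dual edge the weight of its primal edge as length. Let $\rho(\varphi)$ be the dual distance of a face $\varphi$ from the faces at $x$. Let $\gamma$ be a shortest dual path from a face at $x$ to a face at $y$, and let $d$ be its length. Thus $\CR(\D)\le d$.

For $1\le i\le d$, consider the dual subgraph induced by the faces with $\rho\ge i$, and let $\Phi_i$ be its component containing the faces at $y$. The faces outside $\Phi_i$ also induce a connected dual subgraph, so the boundary of $\Phi_i$ is a cycle $Q_i$ of $G$. We call the side of $Q_i$ that contains $x$ its inside. The cycles $Q_1,\dots,Q_d$ are nested. Each edge $f$ lies on at most $\omega(f)$ of them, and hence each vertex lies on at most $\Delta$.

The \DEF{level} of a vertex is the number of cycles $Q_i$ that have it strictly outside. The vertices of $Q_i$ have levels in $[i-\Delta,i-1]$. Vertices of smaller level are strictly inside $Q_i$, and vertices of larger level are strictly outside. The levels of two vertices on a common face differ by at most $\Delta$. A face $\varphi$ on $\gamma$ belongs to $\Phi_i$ exactly when $i\le\rho(\varphi)$, so its vertices have levels within $\Delta$ of $\rho(\varphi)$.

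For $f\in E(G)$, let $h(f)$ be the sum of $c(g)$ over all edges $g$ that cross $f$ in $\D$, including $e$. Let $h(Q_i)=\sum_{f\in Q_i}h(f)$. An index $i$ is \DEF{quiet} if at most $t=48(12\Delta+1)$ internal crossings have an end whose level is within $6\Delta$ of $i$. It is \DEF{cheap} if it is quiet and $h(Q_i)<1$. A \DEF{neck at $i$} is a set $X\subseteq V$ with the following properties:
\begin{itemize}
\item $x\in X$, $y\notin X$, and both $G[X]$ and $G-X$ are connected;
\item $\delta(X)$ has $O(1)$ edges, and their ends have level $i\pm O(1)$;
\item in $\D$, all edges of $\delta(X)$ can be reached from a common point by short curves.
\end{itemize}
For example, $\{x\}$ is a neck at $0$ and $V\setminus\{y\}$ is a neck at $d$.

\begin{lemma}\label{le:neck}
If $i$ is cheap and $6\Delta<i<d-6\Delta$, then there is a neck at $i$.
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices whose level is within $5\Delta$ of $i$. The boundaries of the faces that meet $U$ carry at most $t$ internal crossings in total.

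Suppose first that one of these faces is not plain, and let $C$ be its boundary. By Lemma~\ref{le:facts}(c), $C$ has a subpath $A$ whose ends $a,b$ form a $2$-cut. Choose $A$ as short as possible. Let $B$ be a bridge attached to an inner vertex of $A$. All attachments of $B$ lie on $A$; otherwise one component of $G-\{a,b\}$ would be disjoint from $C\cup B$, and an $a$--$b$ path through it would cross $B$ in the embedding. The first and last attachments of $B$ on $A$ are $a$ and $b$, since otherwise they would form a $2$-cut with a shorter subpath. Two bridges that are both attached to $a$, to $b$ and to the interior of $A$ cannot be embedded on the same side of $C$. So Lemma~\ref{le:walk} applies to $A$, and the $x$-side of $\{a,b\}$ is a neck at $i$.

Suppose now that all faces meeting $U$ are plain. At most $4t$ of them are bad, so by Lemma~\ref{le:facts}(b) the set $S$ of singular vertices in $U$ has size $O(1)$. We claim that $S$ separates $x$ from $y$. If it does not, then some path $P$ with vertices in $U\setminus S$ joins a vertex $p$ of level less than $i-4\Delta$ to a vertex $q$ of level greater than $i+4\Delta$. Colour the regions of the drawing of $Q_i$ in $\D$ with two colours. By Lemma~\ref{le:rigid}, a thin neighbourhood of $P$ looks the same in the drawing of $G$ and in the embedding, up to reflection. In the embedding, a curve alongside $P$ crosses $Q_i$ an odd number of times. Hence $p$ and $q$ have different colours.

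On the other hand, $e$ does not cross $Q_i$ because $h(Q_i)<1$, so $x$ and $y$ have the same colour. Let $F$ be the set of edges that cross $Q_i$. We have $\sum_{g\in F}c(g)<1$. Thus $\omega(F)\le2$, and by Lemma~\ref{le:facts}(a) some $x$--$y$ path $P_0$ avoids $F$. One of the three cycles $Q_j$ with $i-\Delta-2\le j\le i-\Delta$ also avoids $F$. In the embedding, $Q_j$ is strictly inside $Q_i$, and $x$ and $p$ are strictly inside $Q_j$. The cycle $Q_j$ and the initial segments of $P_0$ and $P$ up to $Q_j$ therefore connect $x$ to $p$ without meeting $Q_i$ in $\D$. So $x$ and $p$ have the same colour. Using $i+\Delta\le j\le i+\Delta+2$, we see in the same way that $y$ and $q$ have the same colour. This contradiction proves the claim.

The edges incident with $S$ thus contain a minimal $x$--$y$ cut $\delta(X)$, with $x\in X$. Its edges form a dual cycle of length $O(1)$, and any two consecutive ones lie on a plain face that meets $U$. By Lemma~\ref{le:walk}, $X$ is a neck at $i$.
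\end{proof}

\begin{lemma}\label{le:chain}
There is a chain $\emptyset=X_0\subset X_1\subset\dots\subset X_s=V$ such that, for every $j\ge1$:
\begin{itemize}
\item[\textup{(i)}] $|\delta(X_j)|=O(1)$;
\item[\textup{(ii)}] all but $O(1)$ internal crossings have all their ends in $X_{j-1}$ or all their ends outside $X_j$.
\end{itemize}
\end{lemma}
\begin{proof}
The part of $G$ on or inside a cycle $Q_j$ is connected, and so is the part on or outside it. Hence a neck at $i$ contains all vertices of level at most $i-O(1)$ and none of level at least $i+O(1)$. Let $L=O(1)$ be large compared with these bounds and with $\Delta$. If $d\le L$, then $\CR(\D)\le L$ and the chain $\emptyset\subset V$ will do.

Otherwise, extend $\{0,d\}$ by cheap indices to a maximal set $I$ whose elements differ pairwise by at least $L$. Choose a neck at each element of $I$, taking $\{x\}$ at $0$ and $V\setminus\{y\}$ at $d$. These necks are nested and their cuts are disjoint. Subdivide each edge of these cuts at the end of its short curve. For the first and the last neck, choose these points next to $x$ and $y$. Both halves of an edge inherit its values of $\omega$ and $c$.

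Let $X\subset X'$ be consecutive necks, at $i<i'$. The subdividing vertices of $\delta(X)$ and $\delta(X')$ split $G$ into three edge-disjoint parts: $G_1$, which contains $X$, a middle part $M$, and $G_2$, which contains $V\setminus X'$. Let $\kappa$ be the number of internal crossings other than those within $G_1$ and those within $G_2$. It suffices to prove that $\kappa=O(1)$. Indeed, every crossing on a cut edge lies in one of the two middle parts adjacent to that cut, so the necks together with $\emptyset$ and $V$ then form the required chain.

For $r=1,2$, let $\alpha_r$ be the cost of the crossings within $G_r$. Let $\beta_r$ be the sum of $\omega(f)c(g)$ over the crossings of an edge $f$ in $G_r$ with an edge $g$ not in $G_r$, possibly $g=e$. Let $\beta_M=\sum_{f\in M}\omega(f)h(f)$. An internal crossing of $f$ and $g$ satisfies
\[
\omega(f)\omega(g)\ge\omega(f)c(g)+\omega(g)c(f).
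\]
The difference is at least $\frac16$, except for the $O(1)$ crossings in which both edges of $G$ have an end in $\{x,y\}$. Therefore
\begin{equation}\label{eq:lower}
\CR(\D)\ge\alpha_1+\beta_1+\alpha_2+\beta_2+\beta_M+\kappa/6-O(1).
\end{equation}

We compare $\D$ with a drawing assembled from three separate pieces. For the first piece, draw $G_1$ as in $\D$ and prolong its cut edges along the short curves to their common point $o$. Routing them along a tree contained in the union of these curves adds $O(1)$ crossings. Consider the curve that follows $e$ from $x$ to $y$, and then follows the random path of Lemma~\ref{le:facts}(a) backwards until it reaches a vertex of $G_1$. Its crossings with $G_1$ have expected cost at most $\beta_1$. Stop it when it first meets one of the prolongations, and follow that one to $o$. We obtain a drawing, of cost at most $\alpha_1+\beta_1+O(1)$, of $G+e$ with $V\setminus X$ contracted to $o$. The second piece is obtained in the same way from $G_2$.

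For the third piece, contract $X$ and $V\setminus X'$ in the embedding. The dual path $\gamma$ contains a face incident with an edge of $\delta(X)$, where $\rho=i\pm O(1)$, and a face incident with an edge of $\delta(X')$, where $\rho=i'\pm O(1)$. So the two contracted vertices can be joined at cost $i'-i+O(1)$.

Regard the three pieces as drawn on spheres, remove a small disk around each contracted vertex, and glue the pieces along the resulting circles. Reconnecting the $O(1)$ edges at each circle takes $O(1)$ crossings. Hence
\[
\CR(G+e)\le\alpha_1+\beta_1+\alpha_2+\beta_2+i'-i+O(1).
\]
Since $\D$ is optimal, \eqref{eq:lower} gives
\begin{equation}\label{eq:exchange}
\beta_M+\kappa/6\le i'-i+O(1).
\end{equation}

Now consider the indices $j$ with $i+L\le j\le i'-L$. None of them is cheap, by the maximality of $I$. All edges with an end whose level is within $6\Delta$ of such an index belong to $M$. A crossing has at most four ends, so at most $4(12\Delta+1)\kappa/t=\kappa/12$ of these indices are not quiet. The others have $h(Q_j)\ge1$. As each edge $f$ lies on at most $\omega(f)$ of the cycles,
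\[
\beta_M\ge\sum_j h(Q_j)\ge i'-i-2L-\kappa/12 .
\]
Together with~\eqref{eq:exchange}, this shows that $\kappa=O(1)$.
\end{proof}

\begin{lemma}\label{le:refine}
The chain in Lemma~\ref{le:chain} can be chosen so that each set $X_j\setminus X_{j-1}$ contains $O(1)$ singular vertices.
\end{lemma}
\begin{proof}
Take a maximal chain $Y_1\subset\dots\subset Y_r$ of $x$-sides of $2$-cuts, and put $Y_0=\emptyset$ and $Y_{r+1}=V$. Insert all sets $X_{j-1}\cup(X_j\cap Y_l)$ into the chain of Lemma~\ref{le:chain}. Properties (i) and (ii) persist, because $|\delta(Y_l)|\le2\Delta$. Let $Z$ be the difference of two consecutive sets of the new chain. Then $|\delta(Z)|=O(1)$, and $Z\subseteq Y_{l+1}\setminus Y_l$ for some $l$.

By Lemma~\ref{le:facts}(b), it is enough to show that $O(1)$ bad faces meet $Z$. Only $O(1)$ faces are incident with an edge of $\delta(Z)$. Among the faces with all vertices in $Z$, only $O(1)$ have an internal crossing, by (ii). Any other bad face with all vertices in $Z$ contains a $2$-cut $\{a,b\}\subseteq Z$. The sets $Y_l$ and $V\setminus Y_{l+1}$ avoid $a$ and $b$, and each is empty or connected. So the $x$-side $Y$ of $\{a,b\}$ satisfies $Y_l\subseteq Y\subsetneq Y_{l+1}$. By maximality $Y=Y_l$. Thus $a$ and $b$ are the two neighbours of $Y_l$, and there are at most $\Delta$ such faces.
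\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{le:reduced} we may assume that the instance is reduced. Let $n=|V|$.

A \emph{partial map} on $X\subseteq V$ consists of the vertices of $X$, some \emph{crossing vertices} of degree $4$, a rotation of the half-edges at each vertex, and a pairing of some of the half-edges into edges. Every half-edge is labelled with an edge of $G$. A vertex of $X$ has one half-edge for each of its edges in $G$. Paired half-edges have equal labels, and so do opposite half-edges at a crossing vertex. The \emph{cost} is the sum, over the crossing vertices, of the product of the weights of the two labels.

The map is \emph{complete} if $X=V$, all half-edges are paired, and it is connected and satisfies Euler's formula for the sphere. Its \emph{value} is then its cost plus the weighted dual distance between $x$ and $y$ in the map. In a complete map, the edges labelled $f$ contain a trail between the ends of $f$, so the value is at least $\CR(G+e)$. Equality holds for the map obtained from $\D$ by deleting $e$ and turning the crossings into vertices.

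This last map can be built along the chain of Lemma~\ref{le:refine}. Step $j$ adds the vertices of $Z=X_j\setminus X_{j-1}$, the internal crossings with an end in $X_j$ and none in $X_{j-1}$, and all edges between the vertices now present. By (ii), each step adds $O(1)$ crossing vertices, and each edge of $G$ has $O(1)$ internal crossings. After step $j$, every unpaired half-edge has its label in $\delta(X_j)$ or belongs to a crossing with ends both inside and outside $X_j$. So there are $O(1)$ unpaired half-edges.

From any partial map with $O(1)$ unpaired half-edges, we can list all candidates for such a step in time $n^{O(1)}$:
\begin{itemize}
\item The set $X_j$ is determined, up to complementation, by the $O(1)$ edges of $\delta(X_j)$.
\item There are $n^{O(1)}$ choices for the new crossing vertices and their labels.
\item There are $n^{O(1)}$ choices for the singular vertices in $Z$ and their rotations. Deleting them from $G[Z]$ leaves $O(1)$ components. By Lemma~\ref{le:rigid}, one sign for each component determines the other rotations.
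\item The pairing is forced, except for $O(1)$ half-edges.
\end{itemize}
We discard a partial map if it exceeds the bound on unpaired half-edges, or if it is not complete and has a component without an unpaired half-edge.

In a partial map, a facial walk is either closed, or \emph{open} and running from one unpaired half-edge to another. Form a dual graph whose nodes are these walks, with an edge of the appropriate length for each edge of the map. Add $x$ and $y$, if present, as nodes at distance $0$ from the walks through them. The \emph{signature} of the partial map records:
\begin{itemize}
\item the set $X$, the labels of the unpaired half-edges, and their partition into components;
\item the first and last half-edge of each open walk;
\item the number of vertices, minus the number of edges, plus the number of closed walks;
\item all dual distances among the open walks, $x$ and $y$.
\end{itemize}
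A step only concatenates open walks with each other and with new walks. Hence partial maps with equal signatures admit the same steps, and the results again have equal signatures. The signature also determines whether a map is complete and, if so, its value minus its cost.

There are at most $n$ steps, so all recorded finite numbers are polynomially bounded and there are $n^{O(1)}$ signatures. We process them in order of increasing $|X|$, keeping one partial map of least cost for each. The least value of a complete map found in this way is $\CR(G+xy)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} D.~Bokal, M.~Chimani, and J.~Lea\~nos. Crossing number additivity over edge cuts. \emph{European J. Combin.}, 34:1010--1018, 2013. See also arXiv:1111.6024.

\bibitem{BBL} P.~Bose, J.~F. Buss, and A.~Lubiw. Pattern matching for permutations. \emph{Inform. Process. Lett.}, 65:277--283, 1998.

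\bibitem{CM11} S.~Cabello and B.~Mohar. Crossing number and weighted crossing number of near-planar graphs. \emph{Algorithmica}, 60:484--504, 2011.

\bibitem{CM13} S.~Cabello and B.~Mohar. Adding one edge to planar graphs makes crossing number and 1-planarity hard. \emph{SIAM J. Comput.}, 42:1803--1829, 2013. arXiv:1203.5944.

\bibitem{CG} M.~Chimani and C.~Gutwenger. Non-planar core reduction of graphs. \emph{Discrete Math.}, 309:1838--1855, 2009.

\bibitem{CMS} J.~Chuzhoy, Y.~Makarychev, and A.~Sidiropoulos. On graph crossing number and edge planarization. In \emph{Proc. SODA 2011}. arXiv:1010.3976.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. Crossing number is NP-complete. \emph{SIAM J. Algebraic Discrete Methods}, 4:312--316, 1983.

\bibitem{GMW} C.~Gutwenger, P.~Mutzel, and R.~Weiskircher. Inserting an edge into a planar graph. \emph{Algorithmica}, 41:289--308, 2005.

\bibitem{HSch} F.~Harary and A.~Schwenk. A new crossing number for bipartite graphs. \emph{Utilitas Math.}, 1:203--209, 1972.

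\bibitem{Hli06} P.~Hlin\v{e}n\'y. Crossing number is hard for cubic graphs. \emph{J. Combin. Theory Ser. B}, 96:455--471, 2006.

\bibitem{Hli25} P.~Hlin\v{e}n\'y. Complexity of anchored crossing number and crossing number of almost planar graphs. In \emph{Proc. MFCS 2025}, LIPIcs 345, pages 59:1--59:17. arXiv:2306.03490.

\bibitem{HS06} P.~Hlin\v{e}n\'y and G.~Salazar. On the crossing number of almost planar graphs. In \emph{Proc. Graph Drawing 2006}.

\bibitem{HS15} P.~Hlin\v{e}n\'y and G.~Salazar. On hardness of the joint crossing number. In \emph{Proc. ISAAC 2015}. arXiv:1509.01787.

\bibitem{PSS} M.~J. Pelsmajer, M.~Schaefer, and D.~\v{S}tefankovi\v{c}. Crossing numbers of graphs with rotation systems. \emph{Algorithmica}, 60:679--702, 2011.

\bibitem{Ri} A.~Riskin. The crossing number of a cubic plane polyhedral map plus an edge. \emph{Studia Sci. Math. Hungar.}, 31:405--413, 1996.

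\end{thebibliography}
\end{document}
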